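\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\surf}{\mathrm{surf}}
\newcommand{\rel}{\mathrm{rel}}
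\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\dg}{\bar{\nabla}_n}

\begin{document}

\begin{center}
{\LARGE A short derivation of the dynamic von K\'arm\'an equations\\[2mm]
from lattice dynamics}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Buchberger and Schmidt that low energy
motions of a clamped atomistic film converge to solutions of the dynamic
von K\'arm\'an equations. Strain and stress are analyzed at a fixed time only,
and Newton's law is tested with a single family of Kirchhoff--Love fields.
One argument covers both thin films and films with finitely many layers. Apart
from textbook analysis, it uses only the geometric rigidity estimate on a box.
We also correct the limiting initial velocity for finitely many layers.
\end{abstract}

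\section{Introduction}

The purpose of this note is to show that the passage from Newton's equations
for a thin crystal to the dynamic von K\'arm\'an equations can be carried out
in a few pages, starting from geometric rigidity.

In continuum elasticity, Friesecke, James and M\"uller \cite{FJM06} obtained the
von K\'arm\'an energy as a $\Gamma$-limit by means of their rigidity estimate
\cite{FJM02}. Convergence of equilibria is due to M\"uller and Pakzad \cite{MP}
and, under weaker growth conditions, to Mora and Scardia \cite{MS}. Abels, Mora
and M\"uller \cite{AMM} treated the problem with inertia.

For atomistic films the lattice spacing $\eps$ competes with the thickness $h$,
and additional terms survive in the limit if $h/\eps$ stays bounded. They were
found by Schmidt \cite{Sch} for Kirchhoff plates and by Braun and Schmidt
\cite{BrS} in the von K\'arm\'an regime. Equilibria are studied in \cite{Buc}.
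The dynamic result that concerns us is the main theorem of Buchberger and
Schmidt \cite{BS}. Their proof, the only one we know of, follows the scheme of
\cite{AMM} and imports compactness results and strain computations from
\cite{AMM,BrS,FJM06}.

We reprove this result as Theorem~\ref{thm:main}, under the same hypotheses and
without those imports. The statement in \cite{BS} needs some corrections, which
are listed in Remark~\ref{rem:corr}. Three observations shorten the proof.
\begin{enumerate}
\item The deflections converge at every time by the Arzel\`a--Ascoli theorem,
and the limiting stress is affine in the in-plane displacement. A static
statement, Proposition~\ref{prop:static}, and dominated convergence therefore
suffice. Time dependent rotation fields and their space-time compactness are
not needed.
\item Adjacent cells share edges. Hence the non-affine part of the discrete
strain is $\eps/h$ times a difference quotient of a convergent sequence. One
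identity, \eqref{eq:edge}, determines its limit in both regimes.
\item The singular part of the gradient of a Kirchhoff--Love field is an
infinitesimal rotation, which frame indifference removes exactly, see
\eqref{eq:cancel}. The resulting momentum balance \eqref{eq:master} holds at
every time. It yields the relaxation of the stress, both plate equations, the
initial velocity and its weak continuity. This replaces the separate treatment
of the shear stress and the $H^{-5}$ compactness argument of \cite{BS}.
\end{enumerate}

Several ingredients are borrowed, although we prove them in the form in which
we need them. The local rotations are constructed as in \cite{FJM02,FJM06}. The
linearization of the stress and the use of its symmetry come from \cite{MP},
see also \cite{AMM,BS}. The interpolation and the idea of comparing adjacent
cells go back to \cite{Sch}. The limiting strain and its splitting into affine
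and non-affine parts are due to \cite{BrS}. Our test field has the form of the
recovery sequences in \cite{FJM06,BrS}. Testing with Kirchhoff--Love fields is
classical in the asymptotic analysis of plates \cite{Cia}; for related
arguments on equilibria of rods see \cite{BPV}.

\subsection{Notation}
We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, $s=x_3-\frac12$ and
$\Omega=\R^2\times(0,1)$. The upper left $2\times2$ block of
$B\in\R^{3\times3}$ is $B''$, and $\hat\gamma\in\R^{3\times3}$ is the extension
of $\gamma\in\R^{2\times2}$ by zeros. A function $\phi(x')$ gives rise to the
skew matrix field
\[ A(\phi)=e_3\otimes(\nabla'\phi,0)-(\nabla'\phi,0)\otimes e_3 . \]
The columns $X(z)$ of $X\in\R^{3\times8}$ are indexed by the corners
$z\in\{\pm\frac12\}^3$. The blocks $X^{(1)},X^{(2)}\in\R^{3\times4}$ collect
those with $z_3=-\frac12$ and $z_3=\frac12$, in the same order of $z'$. The
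matrices $Z$, $Z_-$ and $M$ of \cite{BrS,BS} are then
\[ Z(z)=z,\qquad Z_-(z)=2z_3z,\qquad M(z)=2z_1z_2e_3 . \]

\section{Models and results}

\subsection{The lattice and its deformations}
We state the model of \cite{BS} in rescaled variables. Let $S\subset\R^2$ be a
bounded Lipschitz domain and let $\eps_n,h_n\to0$ with $h_n=(\nu_n-1)\eps_n$.
The number of layers satisfies either $\nu_n\to\infty=:\nu$ or
$\nu_n\equiv\nu\in\{2,3,\dots\}$. We drop the index of $\eps_n$ and $h_n$ and
put
\[ \delta_n=\frac{\eps}{h}=\frac1{\nu_n-1},\qquad \delta=\lim_n\delta_n . \]
The lattice is $\Lambda_n=\eps\Z^2\times\{0,\delta_n,\dots,1\}$, and the free
atoms are $\Lambda_{n,S}=\{x\in\Lambda_n:x'\in\overline S\}$. A deformation
$y\colon\Lambda_n\to\R^3$ is \emph{clamped} if it equals $\iota_n(x)=(x',hs)$
outside $\Lambda_{n,S}$.

The lattice divides $\Omega$ into cells. The cell with center $\bar x$ has the
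corners $\bar x^z=\bar x+(\eps z',\delta_nz_3)$, and on this cell the discrete
gradient is the constant matrix
\[ \dg y(z)=\frac1\eps\Big(y(\bar x^z)-\frac18\sum_\zeta y(\bar x^\zeta)\Big). \]
We set $\langle f,\varphi\rangle_n=\eps^2\delta_n\sum_{\Lambda_n}f\cdot\varphi$,
with norm $\|\cdot\|_n$. The adjoint $\dg^*$ is defined by
$\langle\dg^*X,\varphi\rangle_n=\int_\Omega X:\dg\varphi\,dx$ for finitely
supported $\varphi$.

To interpolate a lattice function $f$, assign to the center of each cell and
of each face the mean of $f$ over its corners. Then $\tilde f$ is affine on
each of the 24 simplices spanned by a cell center, a face center and an edge of
that face. We write $\nabla_n=(\nabla',h^{-1}\partial_3)$. We also need the
mean over a column of atoms,
\[ [f](x')=\frac1{\nu_n}\sum_{k=0}^{\nu_n-1}f(a,k\delta_n)
   \qquad\text{for } x'\in a+[0,\eps)^2,\ a\in\eps\Z^2, \]
which satisfies $\|[f]\|_{L^2(\R^2)}\le\|f\|_n$. The scaled displacements of a
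deformation $y_n$ are
\[ u_n=h^{-2}\int_0^1(\tilde y_n'-x')\,dx_3,\qquad
   v_n=h^{-1}\int_0^1(\tilde y_n)_3\,dx_3 . \]

\subsection{Energy and quadratic forms}
The elastic energy is $E_n(y)=\int_\Omega W_n(x_3,\dg y)\,dx$, where
\begin{equation}\label{eq:W}
 W_n(x_3,F)=W_\cell(F)+\chi_{(0,\delta_n)}(x_3)W_\surf(F^{(1)})
            +\chi_{(1-\delta_n,1)}(x_3)W_\surf(F^{(2)}).
\end{equation}
The functions $W_\cell,W_\surf\ge0$ satisfy the following assumptions.
\begin{itemize}
\item[(W1)] They are unchanged if the same rotation and translation are applied
to all columns, and $W_\cell(Z)=W_\surf(Z^{(1)})=0$.
\item[(W2)] They are $C^1$, and $C^2$ near $Z$ and $Z^{(1)}$, respectively.
\item[(W3)] $W_\cell(F)\ge c_0\dist^2(F,SO(3)Z)$ whenever $\sum_zF(z)=0$, with
$c_0>0$.
\item[(W4)] $|DW_\cell(F)|+|DW_\surf(F^{(1)})|\le C(1+|F|)$.
\end{itemize}
Let $Q_\cell(X)=D^2W_\cell(Z)[X,X]$ and $Q_\surf(Y)=D^2W_\surf(Z^{(1)})[Y,Y]$.
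The space $\cV=(\R^3\otimes e_3)Z$ meets the tangent space of $SO(3)Z$ at $Z$
only in $0$. So $Q_\cell$ is positive definite on $\cV$ by (W3), and we set
\[ Q_\cell^\rel(X)=\min_{V\in\cV}Q_\cell(X+V). \]
For symmetric $\gamma,\kappa\in\R^{2\times2}$ the energy density of the plate is
\begin{equation}\label{eq:q}
\begin{split}
 q_\delta(\gamma,\kappa)
 &=\frac12Q_\cell^\rel\Big(\hat\gamma Z+\frac\delta2(\hat\kappa Z_--\kappa_{12}M)\Big)
   +\frac{1-\delta^2}{24}Q_\cell^\rel(\hat\kappa Z)\\
 &\quad+\delta\,Q_\surf\Big(\hat\gamma Z^{(1)}-\frac\delta2\kappa_{12}M^{(1)}\Big)
   +\frac\delta4Q_\surf(\hat\kappa Z^{(1)}).
\end{split}
\end{equation}
For $\delta=0$ this is the classical von K\'arm\'an density. For finite $\nu$
note that $1+\delta=\frac{\nu}{\nu-1}$ and
$1-\delta^2=\frac{\nu(\nu-2)}{(\nu-1)^2}$.

\subsection{Equations of motion}
Let $I_T=[0,T]$ if $T<\infty$ and $I_\infty=[0,\infty)$. In rescaled time,
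Newton's equations for a clamped motion $y_n(t)$ are
\begin{equation}\label{eq:ode}
\begin{gathered}
 h^2\partial_t^2y_n=-\dg^*DW_n(x_3,\dg y_n)+h^3g(t,x')e_3
 \quad\text{on }\Lambda_{n,S},\\
 y_n(0)=y_n^{(0)},\qquad \partial_ty_n(0)=h^{-1}y_n^{(1)} .
\end{gathered}
\end{equation}
The limiting equations involve the strain and curvature
\[ e(u,v)=\big(\sym\nabla'u+\tfrac12\nabla'v\otimes\nabla'v,\ -\nabla'^2v\big) \]
and the variations of $q_\delta(e(u,v))$ with respect to $v$ and $u$,
\begin{align*}
 \cB_1(u,v,\phi)&=Dq_\delta(e(u,v))\big[\sym(\nabla'v\otimes\nabla'\phi),\,-\nabla'^2\phi\big],\\
 \cB_2(u,v,\Psi)&=Dq_\delta(e(u,v))\big[\sym\nabla'\Psi,\,0\big].
\end{align*}

\begin{definition}
A \emph{weak solution of the clamped dynamic von K\'arm\'an equations} is a pair
$u\in L^\infty_\loc(I_T;H^1_0(S;\R^2))$,
$v\in L^\infty_\loc(I_T;H^2_0(S))\cap W^{1,\infty}_\loc(I_T;L^2(S))$ such that
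\begin{align}
 \int_0^{T'}\!\!\int_S\Big((1+\delta)(\partial_tv\,\partial_t\phi+g\phi)
      -\cB_1(u,v,\phi)\Big)\,dx'\,dt&=0,\label{eq:vK1}\\
 \int_0^{T'}\!\!\int_S\cB_2(u,v,\Psi)\,dx'\,dt&=0\label{eq:vK2}
\end{align}
for all $T'\in I_T$, $\phi\in L^2(0,T';H_0^2(S))\cap H_0^1(0,T';L^2(S))$ and
$\Psi\in L^2(0,T';H^1_0(S;\R^2))$.
\end{definition}

\subsection{Main result}

\begin{theorem}[Buchberger and Schmidt]\label{thm:main}
Let $T\in(0,\infty]$ and $g\in L^2(I_T;W^{1,\infty}(S))\cap C^0(I_T;L^\infty(S))$.
Suppose that $y_n^{(0)}$ is clamped, that $y_n^{(1)}$ vanishes outside
$\Lambda_{n,S}$, and that
\begin{equation}\label{eq:data}
 \tfrac12\|y_n^{(1)}\|_n^2+E_n(y_n^{(0)})\le Ch^4 .
\end{equation}
Then every maximal solution $y_n$ of \eqref{eq:ode} is defined on all of $I_T$.
Any sequence of such solutions has a subsequence along which
\begin{align*}
 u_n&\wsto u&&\text{in }L^\infty_\loc(I_T;H^1(S;\R^2)),\\
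 v_n&\to v,\quad \partial_tv_n\wsto\partial_tv&&\text{in }L^\infty_\loc(I_T;L^2(S)),
\end{align*}
where $(u,v)$ is a weak solution of the clamped dynamic von K\'arm\'an equations.
In particular $u$, $v$ and $\nabla'v$ vanish on $\partial S$. The maps
$v\colon I_T\to H^2(S)$ and $\partial_tv\colon I_T\to L^2(S)$ are weakly
continuous, and their initial values are given by
\begin{equation}\label{eq:init}
 h^{-1}\int_0^1(\tilde y_n^{(0)})_3\,dx_3\to v(0)\ \text{ in }H^1(S),\qquad
 h^{-2}\big[(y_n^{(1)})_3\big]\wto\partial_tv(0)\ \text{ in }L^2(S).
\end{equation}
If $\nu\in\{2,\infty\}$, or if $y_n^{(1)}$ does not depend on $x_3$, then also
\begin{equation}\label{eq:init2}
 h^{-2}\int_0^1(\tilde y_n^{(1)})_3\,dx_3\wto\partial_tv(0)\quad\text{in }L^2(S).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:corr}
This differs in two respects from the statement printed in the arXiv text
\cite{BS}.

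a) There the factor $1+\delta$ in \eqref{eq:vK1} is missing, and two terms of
$\cB_1$ have the opposite sign: the bending term for $\nu=\infty$, and the term
$\partial_{12}\phi\,M$ paired with $DQ_\cell^\rel$ for $\nu<\infty$. These are
misprints. The limits computed in Step~4 of the proof in \cite{BS} add up to
our \eqref{eq:vK1}.

b) There \eqref{eq:init2} is asserted without restriction. This is false for
$3\le\nu<\infty$, because the interpolation gives the two outer layers half
weight, whereas all atoms have the same mass. For example, let
$y_n^{(0)}=\iota_n$ and $0\ne\theta\in C_c^\infty(S)$. Let
$y_n^{(1)}=h^2\theta(x')e_3$ on the two outer layers and $y_n^{(1)}=0$ on the
others. Then $\partial_tv(0)=2\theta/\nu$ by \eqref{eq:init}, while the left
hand side of \eqref{eq:init2} tends to $\theta/(\nu-1)$. Step~5 of our proof
gives the exact condition under which \eqref{eq:init2} holds.
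\end{remark}

\section{Preparations}

Nothing in this section depends on time.

\subsection{Interpolation}
We identify $X\in\R^{3\times8}$ with the unique polynomial in $z$ that is affine
in each variable and takes the values $X(z)$ at the corners. At a corner,
$\partial_{z_j}X$ is the increment of $X$ along the edge of direction $e_j$
through that corner. We denote the linear part of $X$ by
$\ell(X)=\nabla_zX(0)\in\R^{3\times3}$. Thus $\ell(X)e_j$ is the mean of the
four increments in direction $e_j$, and $\ell(BZ)=B$.

Let $P_n$ be the orthogonal projection of $L^2(\Omega)$ that averages over
cells. Let $P$ be the identity if $\delta=0$, and the average in $x_3$ over the
intervals $(k\delta,(k+1)\delta)$ if $\delta>0$. Then $P_nf\to Pf$ for
$f\in C_c^\infty(\Omega)$, and hence for all $f\in L^2(\Omega)$. By
self-adjointness, $f_n\wto f$ implies $P_nf_n\wto Pf$. We put $\bar s=Ps$ and
note that $P_ns\to\bar s$ uniformly.

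\begin{lemma}\label{lem:interp}
On each cell $Q$, the values of $\tilde y$ are convex combinations of the corner
values. The mean of $\tilde y$ over $Q$, or over a face, equals the mean over
the respective corners. Moreover $P_n\nabla_n\tilde y=\ell(\dg y)$, and for
every $R\in\R^{3\times3}$ we have on $Q$
\begin{equation}\label{eq:equiv}
 C^{-1}|\dg y-RZ|^2\le\frac1{|Q|}\int_Q|\nabla_n\tilde y-R|^2\,dx\le C|\dg y-RZ|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds by construction. The second follows because the scheme
respects the symmetries of the cube. Integrating $\partial_j\tilde y$ between
opposite faces then gives $P_n\nabla_n\tilde y=\ell(\dg y)$. Since the scheme
reproduces affine maps, we may take $R=0$ in \eqref{eq:equiv}. After scaling
$Q$ to the unit cube, \eqref{eq:equiv} compares two norms on the finite
dimensional space of corner values modulo constants.
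\end{proof}

\subsection{The relaxed elasticity tensor}
Differentiating (W1) gives, for rotations $R$ and skew matrices $B$,
\begin{equation}\label{eq:frame}
 DW_n(x_3,RF)=R\,DW_n(x_3,F),\qquad DW_n(x_3,F):BF=0 .
\end{equation}
We regard $\CC_n(x_3)=D^2W_n(x_3,Z)$ as a symmetric operator on
$\R^{3\times8}$. Since $DW_n(x_3,Z)=0$, (W2) and (W4) imply
\begin{equation}\label{eq:taylor}
 |DW_n(x_3,Z+X)-\CC_nX|\le\omega(|X|)\,|X|,
\end{equation}
where $\omega$ is bounded, nondecreasing and independent of $n$ and $x_3$, and
$\omega(0+)=0$. The $\CC_n$ converge boundedly and pointwise to the operator
$\CC(x_3)$ obtained by replacing $\delta_n$ with $\delta$ in \eqref{eq:W}.

Let $\Pi X$ be the minimizer of $Q_\cell$ on $X+\cV$. The map $\Pi$ is linear
and vanishes on $\cV$. We define $\LL(x_3)=\Pi^T\CC(x_3)$ and, for
$\gamma,\kappa\in\R^{2\times2}$, the $x_3$-dependent matrix
\begin{equation}\label{eq:Gamma}
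 \Gamma(\gamma,\kappa)(z)=\big(\hat\gamma+(\bar s+\delta z_3)\hat\kappa\big)z
   -\delta\kappa_{12}z_1z_2e_3 .
\end{equation}

\begin{lemma}\label{lem:L}
The operator $\LL$ is symmetric, and $\LL(BZ)=0$ whenever $\sym B''=0$. For
symmetric $\gamma,\kappa$,
\begin{equation}\label{eq:qL}
 q_\delta(\gamma,\kappa)=\frac12\int_0^1\LL\Gamma(\gamma,\kappa):\Gamma(\gamma,\kappa)\,dx_3 .
\end{equation}
\end{lemma}

\begin{proof}
Elements of $\cV$ translate the upper and the lower face of a cell, so the
surface part of $\CC$ annihilates $\cV$. Together with the minimality of $\Pi X$
this shows $\CC\Pi X\perp\cV$. As $\Pi-\Id$ maps into $\cV$, we get
$\LL=\Pi^T\CC\Pi$. So $\LL$ is symmetric, vanishes on $\cV$, and
\[ \LL X:X=Q_\cell^\rel(X)+\chi_{(0,\delta)}Q_\surf(X^{(1)})
           +\chi_{(1-\delta,1)}Q_\surf(X^{(2)}). \]
For skew $B$, differentiating $DW_n(x_3,\exp(tB)Z)=0$ gives $\CC(BZ)=0$. Any $B$
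with $\sym B''=0$ is the sum of a skew matrix and some $b\otimes e_3$, so
$\LL(BZ)=0$.

In matrix form,
$\Gamma=\hat\gamma Z+\frac\delta2(\hat\kappa Z_--\kappa_{12}M)+\bar s\hat\kappa Z$.
Since $\int_0^1\bar s=0$ and $\int_0^1\bar s^2=\frac{1-\delta^2}{12}$, the term
$Q_\cell^\rel$ produces the first line of \eqref{eq:q}. On the bottom and top
faces of the film $\bar s+\delta z_3=\mp\frac12$. Hence $Q_\surf$ is evaluated
at $\hat\gamma Z^{(1)}-\frac\delta2\kappa_{12}M^{(1)}\mp\frac12\hat\kappa Z^{(1)}$,
each time on an interval of length $\delta$. The parallelogram law gives the
second line of \eqref{eq:q}.
\end{proof}

\subsection{Strain and stress at a fixed time}
We use the following result, which is \cite[Theorem~3.1]{FJM02}.

\begin{theorem}[Geometric rigidity]\label{thm:FJM}
Let $D\subset\R^3$ be a bounded Lipschitz domain. For every $w\in H^1(D;\R^3)$
there is an $R\in SO(3)$ with
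$\|\nabla w-R\|_{L^2(D)}\le C(D)\|\dist(\nabla w,SO(3))\|_{L^2(D)}$. The
constant is invariant under translations and dilations of $D$.
\end{theorem}

With a deformation $y_n$ we associate the cellwise constant fields
\[ F_n=\dg y_n,\qquad K_n=h^{-1}(F_n-Z),\qquad J_n=h^{-2}DW_n(x_3,F_n). \]

\begin{proposition}\label{prop:static}
Let $y_n$ be clamped deformations with $E_n(y_n)\le C_0h^4$.
\begin{itemize}
\item[a)] The $u_n,v_n$ are bounded in $H^1(\R^2)$ and the $K_n,J_n$ are bounded
in $L^2(\Omega)$.
\item[b)] If $v_n\to v$ in $L^2(\R^2)$, then $\|v\|_{H^2(\R^2)}\le C$,
$v_n\to v$ in $H^1(\R^2)$, and
\begin{equation}\label{eq:static}
 K_n\to A(v)Z,\qquad \Pi^TJ_n-\LL\Gamma(e(u_n,v))\wto0\qquad\text{in }L^2(\Omega).
\end{equation}
\end{itemize}
All bounds depend on the sequence only through $C_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Rotations.}
For $a\in\Z^2$ let $Q_a=ha+(0,h)^2$ and $D_a=(ha+(-h,2h)^2)\times(0,1)$. As
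$h/\eps$ is an integer, $Q_a\times(0,1)$ and $D_a$ are made of whole cells.
Undoing the scaling of $x_3$ turns $D_a$ into a box with sides $3h,3h,h$. So
Theorem~\ref{thm:FJM}, \eqref{eq:equiv} and (W3) provide rotations $R_a$ with
\[ \int_{D_a}|\nabla_n\tilde y_n-R_a|^2\,dx\le C\int_{D_a}W_n(x_3,F_n)\,dx=:\mu_a,
   \qquad\sum_a\mu_a\le Ch^4 . \]
This forces $R_a=\Id$ unless $\overline{D_a}$ contains a free atom. If
$|a-b|=1$, then $|D_a\cap D_b|\ge h^2$ and hence
$h^2|R_a-R_b|^2\le2(\mu_a+\mu_b)$. Put $R_n=R_a$ on $Q_a$ and
$A_n=h^{-1}(R_n-\Id)$. Then
\begin{equation}\label{eq:rig}
 \|\nabla_n\tilde y_n-R_n\|_{L^2(\Omega)}\le Ch^2,
\end{equation}
and the jumps $j_{ab}=h^{-1}|R_a-R_b|$ of $A_n$ between adjacent squares satisfy
$\sum j_{ab}^2\le C$. Let $A_n^\circ$ be the continuous function that is
bilinear on each $Q_a$ and equals $h^{-1}(R_a-\Id)$ at $ha$. Then
\[ \|\nabla'A_n^\circ\|_{L^2}^2\le C\sum j_{ab}^2\le C,\qquad
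   \|A_n-A_n^\circ\|_{L^4}^4\le Ch^2\sum j_{ab}^4\le Ch^2 . \]
All these functions are supported in a fixed ball. By the Poincar\'e inequality
and the Rellich--Kondrachov theorem, $(A_n)$ is bounded and precompact in
$L^4(\R^2)$, and its limit points $A$ satisfy $\|A\|_{H^1(\R^2)}\le C$. Since
$h^2\|A_n\|_{L^\infty}^4\le\|A_n\|_{L^4}^4$, we also have $R_n\to\Id$ uniformly.

\emph{Step 2: Bounds.}
Write $\tilde y_n-\iota_n=(h^2U_n,hV_n)$, so that $u_n$ and $v_n$ are the
vertical means of $U_n$ and $V_n$. By \eqref{eq:rig},
\begin{equation}\label{eq:block}
 h^{-1}(\nabla_n\tilde y_n-\Id)=
 \begin{pmatrix}h\nabla'U_n&\partial_3U_n\\ \nabla'V_n&h^{-1}\partial_3V_n\end{pmatrix}
 =A_n+O(h)\quad\text{in }L^2(\Omega).
\end{equation}
The relation $R_n^TR_n=\Id$ reads $\sym A_n=-\frac h2A_n^TA_n$. Therefore
\begin{equation}\label{eq:sym}
 h^{-2}\sym(\nabla_n\tilde y_n-R_n)''=\sym\nabla'U_n+\tfrac12(A_n^TA_n)'',
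\end{equation}
and $\sym\nabla'U_n$ is bounded in $L^2(\Omega)$. Korn's inequality
$\|\nabla'U\|_{L^2}^2\le2\|\sym\nabla'U\|_{L^2}^2$ for $U\in H^1(\R^2;\R^2)$,
applied on horizontal slices, bounds $\nabla'U_n$. With \eqref{eq:block} and the
Poincar\'e inequality this bounds $u_n$ and $v_n$ in $H^1(\R^2)$.

Since $R_n$ is constant on cells, \eqref{eq:equiv} and \eqref{eq:rig} show that
$G_n=h^{-2}(R_n^TF_n-Z)$ is bounded in $L^2(\Omega)$. By definition and by
\eqref{eq:frame},
\begin{equation}\label{eq:KJ}
 K_n=A_nZ+hR_nG_n,\qquad J_n=h^{-2}R_nDW_n(x_3,Z+h^2G_n).
\end{equation}
In view of \eqref{eq:taylor}, a) follows.

\emph{Step 3: The limiting rotation.}
For b) it suffices to show that every subsequence has a further subsequence
along which the assertions hold. So we may assume that $A_n\to A$ in $L^4$,
$u_n\wto u$ in $H^1$ and $G_n\wto G$ in $L^2$. Then also $R_nG_n\wto G$. The
matrix $A$ is skew. By \eqref{eq:block}, $A''=0$ and
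$\nabla'v_n\to(A_{31},A_{32})$ in $L^2$. Hence $v_n\to v$ in $H^1$, $A=A(v)$ and
$\|v\|_{H^2}\le C$, and \eqref{eq:KJ} gives $K_n\to A(v)Z$.

\emph{Step 4: The limiting strain.}
Let $(\gamma,\kappa)=e(u,v)$. We compare the polynomials $G$ and
$\Gamma(\gamma,\kappa)$. Neither has a constant term, since their columns sum
to zero.

By \eqref{eq:block}, $\partial_3U_n\to-\nabla'v$ in $L^2$, so
$U_n-u_n\to-s\nabla'v$. As $\nabla'U_n$ is bounded, it converges weakly to
$\nabla'u+s\kappa$. By Lemma~\ref{lem:interp},
$\ell(R_nG_n)=h^{-2}P_n(\nabla_n\tilde y_n-R_n)$. We apply $P_n$ to
\eqref{eq:sym} and use that $(A_n^TA_n)''\to\nabla'v\otimes\nabla'v$ in $L^2$.
In the limit,
\begin{equation}\label{eq:lin}
 \sym\ell(G)''=\gamma+\bar s\kappa .
\end{equation}

Now let $1\le i<j\le3$ and let $z$ be a corner with $z_i=-\frac12$. Consider the
edge of direction $e_j$ through the corner $z+e_i$ of the cell containing $x$.
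It is also the edge of direction $e_j$ through the corner $z$ of the cell
containing $x+\eps e_i$. Thus
$\partial_{z_j}K_n(x)(z+e_i)=\partial_{z_j}K_n(x+\eps e_i)(z)$. Since $A_nZ$ is
linear in $z$, \eqref{eq:KJ} yields
\begin{equation}\label{eq:edge}
 \partial_{z_i}\partial_{z_j}(R_nG_n)(x)(z)
 =\delta_n\,\frac{\partial_{z_j}K_n(x+\eps e_i)(z)-\partial_{z_j}K_n(x)(z)}{\eps}.
\end{equation}
As $\partial_{z_j}K_n(\cdot)(z)\to Ae_j$ in $L^2$, the right hand side tends to
$\delta\,\partial_iAe_j$ in the sense of distributions. This limit is the same
for both values of the remaining coordinate of $z$. Hence $G$ has no cubic
term, and its quadratic part is
\[ \delta\sum_{i<j}z_iz_j\,\partial_iAe_j
   =\delta\big(\partial_{12}v\,z_1z_2e_3-z_3(\nabla'^2v\,z',0)\big). \]
This is the quadratic part of $\Gamma(\gamma,\kappa)$. Together with
\eqref{eq:lin} we find $G-\Gamma(\gamma,\kappa)=BZ$ with $\sym B''=0$. So
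$\LL G=\LL\Gamma(e(u,v))$ by Lemma~\ref{lem:L}.

\emph{Step 5: The limiting stress.}
By \eqref{eq:taylor} and \eqref{eq:KJ},
$|R_n^TJ_n-\CC_nG_n|\le\omega(h^2|G_n|)\,|G_n|$. The first factor on the right
is bounded and tends to zero in measure. The second is bounded in $L^2$ and
supported in a fixed bounded set. So the product tends to zero in $L^1$, and
the $L^2$-bounded sequence $J_n$ converges weakly to $\CC G$. Thus
$\Pi^TJ_n\wto\LL\Gamma(e(u,v))$, which is also the weak limit of
$\LL\Gamma(e(u_n,v))$.
\end{proof}

\subsection{The test field}
Given $\phi\in C_c^\infty(S)$, $\Psi\in C_c^\infty(S;\R^2)$ and
$c\in C_c^\infty(S\times(0,1);\R^3)$, we set
\begin{equation}\label{eq:test}
 \varphi_n(x)=h\phi\,e_3+h^2(\Psi-s\nabla'\phi,0)+h^3\int_0^{x_3}c(x',\xi)\,d\xi .
\end{equation}
This field vanishes at all clamped atoms. Let $B_n$ be the cellwise constant
skew field that agrees with $A(\phi)$ at the cell centers.

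\begin{lemma}\label{lem:test}
There are fields $r_n$, supported in a fixed bounded set and tending to zero
uniformly, such that for every deformation $y_n$
\begin{equation}\label{eq:work}
 h^{-2}\!\int_\Omega J_n:\dg\varphi_n\,dx=\int_\Omega J_n:\big(\Gamma(\nabla'\Psi,-\nabla'^2\phi)
   -B_nK_n+(c\otimes e_3)Z+r_n\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We expand in $x'$ about the center of a cell, where $s$ and the derivatives of
$\phi$ and $\Psi$ are now evaluated. We use $\eps=\delta_nh$ and
$z_1^2=z_2^2=\frac14$. Up to errors $O(h^3)$, the three terms of \eqref{eq:test}
contribute
\begin{gather*}
 h(\nabla'\phi\cdot z')e_3+h^2\delta_n\partial_{12}\phi\,z_1z_2e_3,\\
 -hz_3(\nabla'\phi,0)+h^2\big(\nabla'\Psi\,z'-(s+\delta_nz_3)\nabla'^2\phi\,z',\,0\big),
 \qquad\text{and}\qquad h^2z_3P_nc
\end{gather*}
to $\dg\varphi_n(z)$. Since $\delta_n\to\delta$ and $P_ns\to\bar s$ uniformly,
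\[ h^{-2}\dg\varphi_n=h^{-1}B_nZ+\Gamma(\nabla'\Psi,-\nabla'^2\phi)+(P_nc\otimes e_3)Z+r_n \]
with $r_n$ as stated. By \eqref{eq:frame} we have $J_n:B_n(Z+hK_n)=0$, that is,
\begin{equation}\label{eq:cancel}
 h^{-1}J_n:B_nZ=-J_n:B_nK_n .
\end{equation}
Finally, $P_n$ may be omitted under the integral because $J_n$ is constant on
cells.
\end{proof}

\section{Proof of the main result}

\subsection{Outline of the proof}
Step~1 bounds the energy. In Step~2 we choose a subsequence to which
Proposition~\ref{prop:static} applies at every time. In Step~3 we test Newton's
equations with \eqref{eq:test} and pass to the limit. Step~4 reads off the plate
equations and the initial velocity. Step~5 compares \eqref{eq:init} with
\eqref{eq:init2}. Throughout, $T'\in I_T$ is arbitrary and constants may depend
on it.

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: Existence time and energy bound.}
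For almost every $t$ the function $g(t)$ lies in $C(\overline S)$, a closed
subspace of $L^\infty(S)$. Hence $g$ is continuous on $I_T\times\overline S$;
this is all we use of $g$. The right hand side of the finite system
\eqref{eq:ode} is then continuous, and by (W4) it grows at most linearly in
$y_n$. So maximal solutions exist on $I_T$ and are $C^2$. The total energy
$\mathcal H_n=\frac{h^2}2\|\partial_ty_n\|_n^2+E_n(y_n)$ satisfies
\[ \frac{d}{dt}\mathcal H_n=h^3\langle ge_3,\partial_ty_n\rangle_n\le Ch^4+\mathcal H_n . \]
By \eqref{eq:data} and Gronwall's inequality,
\begin{equation}\label{eq:energy}
 \|\partial_ty_n(t)\|_n\le Ch,\qquad E_n(y_n(t))\le Ch^4\qquad\text{for all }t\in[0,T'].
\end{equation}

\medskip\noindent
\emph{Step 2: Compactness.}
The bounds of Proposition~\ref{prop:static}\,a) hold uniformly on $[0,T']$. Put
$m_n=h^{-1}[(y_n)_3]$. By \eqref{eq:energy} and Lemma~\ref{lem:interp},
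$\partial_tv_n(t)$ and $\partial_tm_n(t)$ are uniformly bounded in $L^2(\R^2)$.
By the theorems of Rellich and Arzel\`a--Ascoli and weak compactness, there is a
diagonal subsequence such that $\partial_tm_n(0)\wto p_0$ in $L^2(S)$ and, for
every $T'$,
\begin{align*}
 v_n&\to v\ \text{ in }C([0,T'];L^2(\R^2)),&
 \partial_tv_n&\wsto\partial_tv\ \text{ in }L^\infty(0,T';L^2(\R^2)),\\
 u_n&\wsto u\ \text{ in }L^\infty(0,T';H^1(\R^2;\R^2)),&
 J_n&\wsto J\ \text{ in }L^\infty(0,T';L^2(\Omega;\R^{3\times8})).
\end{align*}
These limits vanish for $x'\notin\overline S$.

Proposition~\ref{prop:static}\,b) now applies at every $t$, with no further
extraction. At $t=0$ it gives the first half of \eqref{eq:init}. It also bounds
$v(t)$ in $H^2(\R^2)$ on $[0,T']$. Being continuous in $L^2$, $v$ is therefore
weakly continuous in $H^2$. As $S$ is a Lipschitz domain, $u$ and $v$ take
values in $H^1_0(S;\R^2)$ and $H_0^2(S)$. By dominated convergence in $t$, both
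limits in \eqref{eq:static} hold in $L^2((0,T')\times\Omega)$. Since $e(u,v)$ is
affine in $u$, we obtain
\begin{equation}\label{eq:limits}
 K_n\to A(v)Z\ \text{ in }L^2((0,T')\times\Omega),\qquad \Pi^TJ=\LL\Gamma(e(u,v)).
\end{equation}

Both $m_n(t,x')$ and $v_n(t,x')$ are convex combinations of the values of
$h^{-1}(y_n-\iota_n)_3$ at the corners of the cells above $x'$. Within one cell
these values differ by at most $2\eps|K_n|$. Summing over the cells gives
$|m_n-v_n|\le2h\int_0^1|K_n|\,dx_3$, and so
\begin{equation}\label{eq:m}
 m_n(t)\to v(t)\quad\text{in }L^2(\R^2)\text{ for every }t .
\end{equation}

\medskip\noindent
\emph{Step 3: The momentum balance.}
We pair \eqref{eq:ode} with $h^{-4}\varphi_n$ and integrate from $0$ to $t$:
\[ \big\langle h^{-1}\partial_ty_n,h^{-1}\varphi_n\big\rangle_n\Big|_0^t
  =\int_0^t\Big(\langle ge_3,h^{-1}\varphi_n\rangle_n
     -h^{-2}\int_\Omega J_n:\dg\varphi_n\,dx\Big)\,d\tau . \]
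We have $h^{-1}\varphi_n=\phi e_3+O(h)$ and $\nu_n\delta_n=1+\delta_n$. By
\eqref{eq:energy}, the pairing on the left is therefore
$(1+\delta_n)\int_S\partial_tm_n\,\phi\,dx'+O(h)$. Up to $O(h)$ the force term
is a Riemann sum, which converges boundedly to $(1+\delta)\int_Sg\phi\,dx'$. In
\eqref{eq:work}, $J_n$ converges weakly in $L^2((0,t)\times\Omega)$ and the
other factor converges strongly by \eqref{eq:limits}. Since
\[ -A(\phi)A(v)=(\nabla'\phi,0)\otimes(\nabla'v,0)+(\nabla'\phi\cdot\nabla'v)\,e_3\otimes e_3, \]
the limit of that factor is
\[ \Xi=\Gamma(\nabla'\Psi+\nabla'\phi\otimes\nabla'v,-\nabla'^2\phi)
   +\big((c+(\nabla'\phi\cdot\nabla'v)e_3)\otimes e_3\big)Z . \]
Hence, for every $t\in I_T$,
\begin{equation}\label{eq:master}
 \lim_{n\to\infty}\int_S\partial_tm_n(t)\,\phi\,dx'
 =\int_Sp_0\,\phi\,dx'+\int_0^t\Big(\int_Sg\phi\,dx'-\frac1{1+\delta}\int_\Omega J:\Xi\,dx\Big)\,d\tau .
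\end{equation}

\medskip\noindent
\emph{Step 4: The plate equations and the initial velocity.}
First take $\phi=0$ and $\Psi=0$ in \eqref{eq:master}. As $t$ and $c$ are
arbitrary, $J\perp\cV$ almost everywhere. Since $\Pi-\Id$ maps into $\cV$, this
implies $J=\Pi^TJ=\LL\Gamma(e(u,v))$. By Lemma~\ref{lem:L} and polarization of
\eqref{eq:qL}, we then have for all $\phi$, $\Psi$ and $c$
\[ \int_0^1J:\Xi\,dx_3=\cB_1(u,v,\phi)+\cB_2(u,v,\Psi). \]
Note that $e(u,v)\in L^\infty(0,T';L^2)$ and $\nabla'v\in L^\infty(0,T';L^4)$.
So $\int_S\cB_1(u,v,\cdot)\,dx'$ and $\int_S\cB_2(u,v,\cdot)\,dx'$ are bounded
linear forms on $H_0^2(S)$ and $H_0^1(S;\R^2)$, uniformly for almost all
$t\le T'$.

Next take $\phi=0$. Then $\int_0^t\int_S\cB_2(u,v,\Psi)\,dx'\,d\tau=0$ for all
$t$ and $\Psi$. Step functions in time with values in $C_c^\infty(S;\R^2)$ are
dense in $L^2(0,T';H^1_0(S;\R^2))$, so \eqref{eq:vK2} follows.

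Finally take $\Psi=0$. By \eqref{eq:master}, for every $t$ the bounded sequence
$\partial_tm_n(t)$ converges weakly in $L^2(S)$ to some $p(t)$, and
\begin{equation}\label{eq:p}
 (1+\delta)\int_S(p(t)-p_0)\,\phi\,dx'
 =\int_0^t\!\!\int_S\big((1+\delta)g\phi-\cB_1(u,v,\phi)\big)\,dx'\,d\tau .
\end{equation}
By density this holds for all $\phi\in H_0^2(S)$. Since $p$ is locally bounded
in $L^2(S)$, \eqref{eq:p} shows that $p$ is weakly continuous with $p(0)=p_0$.
Passing to the limit in $m_n(t)-m_n(0)=\int_0^t\partial_tm_n\,d\tau$ with
\eqref{eq:m} gives $p=\partial_tv$. This proves the weak continuity of
$\partial_tv$ and the second half of \eqref{eq:init}.

Multiplying \eqref{eq:p} by $\eta'(t)$, where $\eta\in H^1_0(0,T')$, and
integrating by parts gives \eqref{eq:vK1} for the test function
$\eta(t)\phi(x')$. For a general test function, the partial sums of its sine
series in $t$ converge in both $L^2(0,T';H_0^2(S))$ and $H_0^1(0,T';L^2(S))$.
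This proves \eqref{eq:vK1}.

\medskip\noindent
\emph{Step 5: The interpolated initial velocity.}
Let $f_n=h^{-2}(y_n^{(1)})_3$, so that $\|f_n\|_n\le C$. Let $f_n^-$ and $f_n^+$
be its values on the bottom and top layers, extended to the squares
$a+[0,\eps)^2$ in the same way as $[f_n]$. The trapezoidal sum of $f_n$ over a
column of atoms is $[f_n]+\rho_n$, where
\[ \rho_n=\delta_n\big([f_n]-\tfrac12(f_n^-+f_n^+)\big). \]
By Lemma~\ref{lem:interp}, the mean of $\int_0^1\tilde f_n\,dx_3$ over such a
square is the mean of the trapezoidal sums at its four corners. Averaging over
these squares and translating by $O(\eps)$ do not affect weak limits of bounded
sequences in $L^2$. Hence \eqref{eq:init2} holds if and only if $\rho_n\wto0$.
If $\nu=2$, or if $f_n$ does not depend on $x_3$, then $\rho_n=0$. If
$\nu=\infty$, then $\delta_n\|f_n^\pm\|_{L^2}^2\le\|f_n\|_n^2$ gives
$\|\rho_n\|_{L^2}\le C\sqrt{\delta_n}\to0$. \qed

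\section{The stationary case}
As in \cite{BS}, the convergence of equilibria, see also \cite{Buc}, is
contained in the dynamic result.

\begin{corollary}
Let $g\in W^{1,\infty}(S)$. Let $y_n$ be clamped deformations with
$E_n(y_n)\le Ch^4$ and $\dg^*DW_n(x_3,\dg y_n)=h^3ge_3$ on $\Lambda_{n,S}$. Then,
along a subsequence, $u_n\wto u$ and $v_n\to v$ in $H^1(S)$, where
$u\in H_0^1(S;\R^2)$ and $v\in H^2_0(S)$ satisfy
\[ \int_S\cB_1(u,v,\phi)\,dx'=(1+\delta)\int_Sg\phi\,dx',\qquad
   \int_S\cB_2(u,v,\Psi)\,dx'=0 \]
for all $\phi\in H^2_0(S)$ and $\Psi\in H_0^1(S;\R^2)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $T=1$ to the constant solutions $y_n$. The
limits do not depend on $t$, and the strong convergence of $v_n$ is the first
half of \eqref{eq:init}.
\end{proof}

\end{document}
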